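\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Op}{Op}
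\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Filter dimension]{Filter dimension for enveloping algebras and finite $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine Bavula's filter dimension for every infinite-dimensional simple quotient of the enveloping algebra of an arbitrary finite-dimensional complex Lie algebra. It is given by an explicit formula, it is always rational, and every rational number $\geqslant1$ occurs. We then show that simple holonomic modules over Weyl algebras have linear return functions. From this we deduce that all simple quotients of finite $W$-algebras and finite $W$-superalgebras are linearly simple.
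\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf 1.1.} Let $A$ be a finitely generated simple algebra over $\C$. Fix a finite-dimensional generating subspace $A_1\ni1$ and put $A_n=A_1^n$. Every nonzero element of $A$ generates the unit ideal, and the \emph{return function}
$$\nu_A(n)=\min\{k\mid 1\in A_kaA_k\text{ for all }0\neq a\in A_n\}$$
measures how quickly it does so. Bavula \cite{B1} defined the \emph{filter dimension} of $A$ as the growth exponent
$$\fdim A=\limsup_{n\to\infty}\frac{\log\nu_A(n)}{\log n},$$
which does not depend on $A_1$. For infinite-dimensional $A$ he proved that
\begin{equation}\label{bav}
\GK M\geqslant\frac{\GK A}{\fdim A+\max\{\fdim A,1\}}
\end{equation}
for every nonzero finitely generated $A$-module $M$. For a Weyl algebra this is Bernstein's inequality. The filter dimension also gives bounds for Krull dimension and for commutative subalgebras; see the survey \cite{B2}. Following \cite{AH}, we call $A$ \emph{linearly simple} if $\nu_A(n)=O(n)$.

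\medskip
\noindent{\bf 1.2.} Computing the filter dimension is recognized as a difficult problem (see \cite{FS}). Bavula showed that it equals $1$ for the ring of differential operators on a smooth affine variety \cite{B2}. Bavula and Hinchcliffe \cite{BH} showed that it is a Morita invariant. Rings of invariants of finite groups were treated by Futorny and Schwarz \cite{FS} and by \`Alvarez Montaner et al.\ \cite{AH}.

For enveloping algebras of algebraic Lie algebras, and for many quantizations with finitely many symplectic leaves, Gabber and Losev obtained inequalities of Bernstein type by other methods (see \cite{L}). Those results do not bound the return function, and for non-algebraic Lie algebras the usual Bernstein inequality fails. We have not found in the literature a determination of the filter dimension for the simple quotients of a general enveloping algebra, or a linear bound for finite $W$-algebras. This paper supplies both.

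\medskip
\noindent{\bf 1.3.} Let $\g$ be any finite-dimensional complex Lie algebra and let $A$ be a simple quotient of $U(\g)$. Put
\begin{align*}
\Gamma&=\{\gamma\in\g^*\mid\text{some }0\neq x\in A\text{ has }[v,x]=\gamma(v)x\text{ for all }v\in\g\},\\
\Lambda&=\{\lambda\in\g^*\mid\text{some }z\in A\text{ has }[v,z]=\lambda(v)1\text{ for all }v\in\g\}.
\end{align*}
Then $\Gamma$ is a finitely generated subgroup of $\g^*$ and $\Lambda$ is a subspace. Define
\begin{equation}\label{mu}
\mu(A)=\max\Big\{1,\ \max_{V}\frac{\rank(\Gamma\cap V)+\dim(\Lambda\cap V)}{\dim V}\Big\},
\end{equation}
where $V$ runs over the nonzero subspaces of $\g^*$. Our first main result is the following.

\begin{theorem}\label{A}
Let $A$ be an infinite-dimensional simple quotient of $U(\g)$. There are constants $c,C>0$ such that
$$c\,n^{\mu(A)}\leqslant\nu_A(n)\leqslant C\,n^{\mu(A)}$$
for all large $n$. In particular, $\fdim A=\mu(A)$.
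\end{theorem}

\begin{corollary}\label{cor}
{\rm(1)} The algebra $A$ is linearly simple if and only if the natural map $(\Gamma\otimes_\Z\C)\oplus\Lambda\to\g^*$ is injective. This holds whenever $\ad\g$ is algebraic.

{\rm(2)} The filter dimensions of the infinite-dimensional simple quotients of enveloping algebras are exactly the rational numbers $\geqslant1$.
\end{corollary}

\noindent{\bf 1.4.} The proof of Theorem~\ref{A} uses the adjoint group at every step. A finite $W$-algebra has no comparable group of automorphisms, and in the second part of the paper we work with modules instead. Linear simplicity of a module is defined in Section 2.1.

\begin{theorem}\label{B}
Every simple holonomic module over a Weyl algebra is linearly simple.
\end{theorem}

\begin{theorem}\label{C}
Let $\g$ be a reductive Lie algebra or a basic classical Lie superalgebra, and let $e\in\g_{\bar0}$ be nilpotent. Every simple quotient of the finite $W$-(super)algebra $U(\g,e)$ is linearly simple.
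\end{theorem}

In type $D(2,1;a)$ we take $a$ rational, as in \cite{ZS}. There is no restriction on $e$ or on the central character.

\medskip
\noindent{\bf 1.5.} For Theorem~\ref{A} we first move an arbitrary element of $A$, at linear cost, into a fixed commutative subalgebra. This is a quantitative form of the Mackey-type induction used by Dixmier \cite{D} and by Moeglin and Rentschler \cite{MR}. Its last step, the semisimple case, is a quick consequence of a theorem of Kostant. The exponent $\mu(A)$ then comes from Philippon's multiplicity estimate in transcendental number theory.

The proof of Theorem~\ref{B} is a Wronskian argument in the style of Shidlovsky's lemma. We carry its conclusion to $U(\g,e)$ through Beilinson--Bernstein localization and Skryabin's equivalence. For superalgebras we use the latter in the form given by Zeng and Shu \cite{ZS}.

\medskip
\noindent{\bf 1.6.} Section 2 collects definitions and degree estimates. Section 3 contains the reduction to a commutative subalgebra. Theorem~\ref{A} and Corollary~\ref{cor} are proved in Section 4, Theorem~\ref{B} in Section 5, and Theorem~\ref{C} in Section 6.

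\medskip
\noindent{\bf 1.7.} The ground field is $\C$, and $U_k(\g)$ denotes the standard filtration of $U(\g)$. A product of subspaces means the span of the products. The letters $n,m,k$ denote positive integers when used as degrees. The constants implied by $O(\cdot)$ depend only on the fixed algebras, modules and groups. They never depend on the degree or on the elements under consideration. Ideals and modules of a superalgebra are not assumed to be graded.

\section{Preliminaries}

\subsection{Linearly simple modules}
Let $B$ be a finitely generated algebra, filtered as in 1.1. For a $B$-module $M$ with a finite-dimensional generating subspace $M_0$, put $M_n=B_nM_0$.

\begin{defn}
A simple $B$-module $M$ is \emph{linearly simple} if $M_0\subseteq B_{O(n)}w$ for all $0\neq w\in M_n$.
\end{defn}

This does not depend on the choices made. A simple algebra is linearly simple exactly when it is so as a bimodule over itself.

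A simple module has only scalar endomorphisms, since it has countable dimension. The density theorem therefore shows that, for any finite-dimensional $E\subseteq M$, a single $k$ gives $M_0\subseteq B_kw$ for all $0\neq w\in E$. In particular, return functions are finite.

\begin{lemma}\label{length}
Suppose that $B$ has a nonnegative filtration by finite-dimensional subspaces whose associated graded algebra is commutative and finitely generated. Let $M$ be a $B$-module of finite length with linearly simple composition factors. Then there is a finite-dimensional subspace $E\subseteq M$ such that $B_{O(n)}w\cap E\neq0$ for all $0\neq w\in M_n$.
\end{lemma}

\begin{proof}
The given filtration is linearly equivalent to $(B_n)$, and good filtrations restrict to good filtrations on submodules. Hence $M'\cap M_n\subseteq M'_{O(n)}$ for each submodule $M'$.

We use induction on the length. Choose $M'$ with $L=M/M'$ simple, fix $0\neq\bar w_0\in L$, and let $r_1,\dots,r_t$ generate the annihilator of $\bar w_0$. If $w\in M'$, the induction hypothesis applies. Otherwise some $w'\in B_{O(n)}w$ maps to $\bar w_0$. All $r_jw'$ lie in $M'_{O(n)}$, and if one of them is nonzero the induction hypothesis applies again. If they all vanish, then $w'$ lies in the common kernel of the $r_j$. This kernel is isomorphic to $\Hom_B(L,M)$, so it is finite-dimensional.
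\end{proof}

\subsection{Three degree estimates}

\begin{lemma}\label{group}
Let $N$ be a connected linear algebraic group and $E$ a finite-dimensional rational $N$-module. Every element of $N$ acts on $\bigoplus_{j\leqslant m}E^{\otimes j}$ as an element of $U_{O(m)}(\Lie N)$.
\end{lemma}

\begin{proof}
We have $N=N_1\cdots N_t$ for finitely many subgroups isomorphic to $\mathbb G_a$ or $\mathbb G_m$. A suitable generator of $\Lie N_i$ acts on the module either nilpotently, with order $O(m)$, or diagonalizably, with integer eigenvalues of size $O(m)$. In both cases the elements of $N_i$ act as polynomials of degree $O(m)$ in this generator.
\end{proof}

\begin{lemma}[Kostant \cite{K1}]\label{kostant}
Let $\fs$ be reductive and let $Z(\fs)$ be the center of $U(\fs)$. There is an $\ad\fs$-stable subspace $\mathcal H$ with $U(\fs)=Z(\fs)\mathcal H$ such that the isotypic component of $\mathcal H$ of highest weight $\eta$ lies in $U_{\mathrm{ht}(\eta)}(\fs)$, where $\mathrm{ht}$ denotes the height.
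\end{lemma}

The next statement is the case of a single point in \cite[Th\'eor\`eme 2.1]{Ph}.

\begin{lemma}[Philippon]\label{phil}
Let $K=\mathbb G_m^{d_1}\times\mathbb G_a^{d_0}$ have dimension $d\geqslant1$, and let $\fv\subseteq\Lie K$ be a subspace. Suppose that a nonzero polynomial on $K$ of degree at most $D$ vanishes at the identity to order greater than $dT$ along $\exp\fv$. Then there is a connected closed subgroup $K'\neq K$ such that
$$T^{\ell}\leqslant c_d\,D^{\dim K/K'},\qquad\text{where }\ell=\dim\fv/(\fv\cap\Lie K'),$$
and $c_d$ depends only on $d$.
\end{lemma}

\section{Reduction to a commutative subalgebra}

The induction in this section passes through algebras that need not be simple and groups that need not be connected.

\begin{defn}
An \emph{admissible triple} $(A,\fl,G)$ consists of a nonzero algebra $A$, a finite-dimensional Lie subalgebra $\fl\ni1$ generating $A$, and a linear algebraic group $G$ acting rationally on $A$ by automorphisms, such that

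(1) $G$ preserves $\fl$, and each $\ad v$ with $v\in\fl$ is the action of an element of $\Lie G$;

(2) the only $G$-stable two-sided ideals of $A$ are $0$ and $A$.
\end{defn}

By (1), a $G$-stable left ideal is two-sided, so it is $0$ or $A$. Put $A_n=\fl^n$. For $t=\sum u_j\otimes v_j\in A\otimes A$ write $t(a)=\sum u_jav_j$, and let $\Op_k$ be the space of these operators with $t\in A_k\otimes A_k$. It is stable under conjugation by $G$, and $\Op_k\Op_{k'}\subseteq\Op_{k+k'}$.

\subsection{Preparatory lemmas}
Fix an admissible triple and a finitely generated $G$-stable commutative subalgebra $P\subseteq A$. Write $J_x$ for the maximal ideal of a closed point $x\in\Spec P$.

\begin{lemma}\label{orbit}
The algebra $P$ is reduced, and there is a point $y$ with $AJ_y\neq A$. The map $\Phi$ which sends $a\in A$ to the function
$$\Phi(a)\colon G\to A/AJ_y,\qquad g\mapsto g^{-1}a+AJ_y,$$
is injective. The orbit $X=Gy$ is open and dense in $\Spec P$.
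\end{lemma}

\begin{proof}
The nilradical of $P$ is $G$-stable, hence $\ad\fl$-stable. It therefore generates a $G$-stable nilpotent ideal of $A$, and so it is zero.

Filter $A$ by the right $P$-modules $A_nP$. The associated graded algebra is a finitely generated commutative $P$-algebra with $P$ in degree zero. By generic freeness, $A$ becomes a nonzero projective module over some nonzero principal localization of $P$. This gives $y$.

The kernel of $\Phi$ is a proper $G$-stable left ideal, so it is zero. For $r\in P$ we have $\Phi(r)(g)=r(gy)$. Hence $X$ is dense, and it is open because it is an orbit.
\end{proof}

Filter $\C[G]$ by the powers $\C[G]_n$ of a finite-dimensional generating subspace containing $1$. The following lemma takes the place of averaging over the stabilizer of $y$.

\begin{lemma}\label{average}
There is $f\in P$ with $f(y)\neq0$ having the following property. For every $n$ there are a positive integer $q=O(n)$ and a linear map $\tau\colon\C[G]_n\to P\cap A_{O(n)}$ such that

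{\rm(1)} for each $x\in X$ there are finitely many $g_l\in G$ with $g_ly=x$, and scalars $c_l$ with $\sum c_l=f(x)^q$, for which $\tau(\varphi)(x)=\sum c_l\varphi(g_l)$ for all $\varphi$;

{\rm(2)} $\tau(\varphi)(y)=f(y)^q\varphi(1)$ for all $\varphi$.
\end{lemma}

\begin{proof}
Choose a locally closed subvariety $\Sigma\subseteq G$ which the orbit map sends, by a finite \'etale map, onto a nonempty principal open set $\Spec P_f\subseteq X$. After a translation we may assume $1\in\Sigma$. Take $\psi\in\C[\Sigma]$ equal to $1$ at $1$ and to $0$ at the other points over $y$. Shrinking the open set around $y$ and dividing $\psi$ by its trace, we may assume that the trace of $\psi$ in $P_f$ is $1$.

The generators of $\C[G]$ act on a finite set of generators of the $P_f$-module $\C[\Sigma]$ by fixed matrices. Hence there is an integer $c$ such that $\tr(\psi\varphi|_\Sigma)\in f^{-cn}(P\cap A_{cn})$ for $\varphi\in\C[G]_n$. Put $q=cn+1$, and let $\tau(\varphi)$ be the element of $fP$ with image $f^q\tr(\psi\varphi|_\Sigma)$. It is unique since $P$ is reduced. Both assertions follow by writing the trace as a sum over a fiber. Where $f$ vanishes we use the empty sum.
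\end{proof}

Now suppose that $P$ is generated by a $G$-stable abelian ideal $\fa$ of $\fl$ with $\C\subsetneq\fa$. Let $H$ be the stabilizer of $y$, and put
$$\fh=\{v\in\fl\mid[v,\fa]\subseteq J_y\},\qquad M=A/AJ_y.$$
Since $[\fh,J_y]\subseteq J_y$, right multiplication by $\fh$ is defined on $M$. The image $\bar A\subseteq M$ of the subalgebra generated by $\fh$ is thus an algebra, and $J_y\bar A=0$. Let $\bar\fh$ be the image of $\fh$ and put $\bar A_n=\bar\fh^n$. The group $H$ acts on $M$ and on $\bar A$.

\begin{lemma}\label{fiber}
{\rm(1)} An element of the image of $A_n$ in $M$ which is killed by $J_y$ lies in $\bar A_n$.

{\rm(2)} For $t\in\fh^k\otimes\fh^k$ there is $t^\sharp\in\Op_{O(k)}$ with the following properties for all $a\in A$. The value $\Phi(t^\sharp a)(1)$ is a nonzero multiple of $t(\Phi(a)(1))$. Every value of $\Phi(t^\sharp a)$ is a linear combination of elements $h\cdot t(\Phi(a)(g'))$ with $h\in H$ and $g'\in G$.

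{\rm(3)} The triple $(\bar A,\bar\fh,H)$ is admissible, and $\dim\bar\fh<\dim\fl$.
\end{lemma}

\begin{proof}
(1) Choose a basis $v_1,\dots,v_r$ of a complement to $\fh$ in $\fl$, and choose $z_1,\dots,z_r\in\fa\cap J_y$ with $[z_i,v_j](y)=\delta_{ij}$. An element of the image of $A_n$ has the form $w=\sum v^\alpha b_\alpha$, with ordered monomials $v^\alpha$ and $b_\alpha\in\bar A_n$. Since $\fa$ is an ideal and acts on $\bar A$ by scalars,
$$z_iv^\alpha b=\alpha_iv^{\alpha-\mathbf e_i}b+(\text{multiples of }v^\beta b\text{ with }|\beta|\leqslant|\alpha|-2)$$
for $b\in\bar A$. So if $|\beta|$ is maximal subject to $b_\beta\neq0$, then $z^\beta w=\beta!\,b_\beta$. This proves (1). It also shows that $w$ determines the $b_\alpha$.

(2) Write $g\cdot t=\sum_i\varphi_i(g)\,p_i\otimes p_i'$ with $p_i,p_i'\in A_k$ and $\varphi_i\in\C[G]_{O(k)}$. Set
$$t^\sharp(a)=\sum_ip_i\,a\,p_i'\,\tau(\varphi_i).$$
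Let $x=gy$. In the notation of Lemma~\ref{average},
$$t^\sharp(a)\equiv\sum_lc_l\,g_l\big(t(g_l^{-1}a)\big)\pmod{AJ_x}.$$
Applying $g^{-1}$ gives
$$\Phi(t^\sharp a)(g)=\sum_lc_l\,(g^{-1}g_l)\cdot t\big(\Phi(a)(g_l)\big),$$
where $g^{-1}g_l\in H$. For $g=1$, Lemma~\ref{average}(2) gives the value $f(y)^qt(\Phi(a)(1))$.

(3) The dimension drops because $\fa$ maps to $\C$. If $v\in\fh$ and $\xi\in\Lie G$ acts as $\ad v$, then $\xi$ fixes $y\in\fa^*$, so $\xi\in\Lie H$.

Let $I\neq0$ be an $H$-stable ideal of $\bar A$, and let $b\in\fh^k$ represent a nonzero element of $I$. By (2), the element $(b\otimes1)^\sharp(1)$ is nonzero, and its image under $\Phi$ takes values in $I$. Hence the $G$-stable left ideal $\{a\mid\Phi(a)(G)\subseteq AI\}$ is nonzero, and so contains $1$. Thus the class of $1$ lies in $AI=\sum v^\alpha I$. The uniqueness in (1) gives $I=\bar A$.
\end{proof}

\subsection{The reduction theorem}
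We state the result for subspaces rather than single elements, because this is what the induction needs.

\begin{theorem}\label{reduce}
For every admissible triple there is a $G$-stable commutative subalgebra $R\subseteq A$ with the following property. For every nonzero subspace $E\subseteq A_n$ there is $T\in\Op_{O(n)}$ with $0\neq T(E)\subseteq R$.
\end{theorem}

\begin{proof}
We use induction on $\dim\fl$ and distinguish three cases.

(1) \emph{There is a $G$-stable abelian ideal $\fa\supsetneq\C$.} Any product of $n+1$ operators from $\ad\fa$ kills $A_n$. Applying a longest product which does not kill $E$, we may assume $[\fa,E]=0$.

Let $\bar E$ be the span of all values of the functions $\Phi(a)$ with $a\in E$. It is nonzero, and $\bar E\subseteq\bar A_n$ by Lemma~\ref{fiber}(1). Let $\bar R\subseteq\bar A$ be the subalgebra given by the induction hypothesis, and put
$$R=\{a\in A\mid\Phi(a)(G)\subseteq\bar R\}.$$
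This is a $G$-stable subalgebra. It is commutative, since $\Phi$ embeds it as an algebra into the $\bar R$-valued functions on $G$.

By induction there is $t\in\fh^k\otimes\fh^k$, with $k=O(n)$, such that $0\neq t(\bar E)\subseteq\bar R$. Choose $a\in E$ and $g_0\in G$ with $t(\Phi(a)(g_0))\neq0$. Lemma~\ref{fiber}(2) gives $0\neq t^\sharp(g_0^{-1}E)\subseteq R$. So $T=g_0t^\sharp g_0^{-1}$ works.

Assume from now on that there is no such $\fa$. Let $\fn$ be the largest nilpotent ideal of $\fl$, which is $G$-stable. Its center is $\C$. Its class is at most $2$, since otherwise the next-to-last nonzero term of its lower central series would be abelian and noncentral. Thus $\fn$ is a Heisenberg algebra with center $\C$, or $\fn=\C$.

(2) \emph{$\fn\neq\C$.} Then $\fn$ generates a Weyl algebra $D\subseteq A$. Each $v\in\fl$ acts on $\fn$ as $\ad\theta(v)$ for some $\theta(v)\in\fn^2$, which is unique modulo $\C$. The centralizer $\fl'$ of $\fn$ in the Lie algebra $\fl+\fn^2$ is $G$-stable, and is spanned by $1$ and the elements $v-\theta(v)$. Hence $\dim\fl'\leqslant\dim\fl-\dim\fn+1<\dim\fl$.

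Let $A'$ be the algebra generated by $\fl'$. Since $D$ is central simple, $A=D\otimes A'$, and $A_n\subseteq\fn^{2n}\otimes A'_n$. On $A'$ we have $\ad(v-\theta(v))=\ad v$. It follows that $(A',\fl',G)$ is admissible. A product of at most $2n$ operators from $\ad\fn$ sends $E$ to a nonzero subspace of $A'_n$. As $A'_k\subseteq A_{2k}$, the induction hypothesis finishes this case.

(3) \emph{$\fn=\C$.} The bracket of $\fl$ with its radical lies in $\fn$, so the radical is nilpotent. Thus $\fl=\C\oplus\fs$ with $\fs=[\fl,\fl]$ semisimple or zero. Let $R$ be the center of $A$, and let $\varepsilon\colon A\to R$ be the $\ad\fs$-equivariant projection. It commutes with $G$, so $\{a\mid\varepsilon(Aa)=0\}$ is a proper $G$-stable left ideal and is zero.

Given $0\neq a\in E$, choose $b$ with $\varepsilon(ba)\neq0$. Since $\varepsilon$ is $R$-linear, we may take $b$ in the image of an isotypic component of $\mathcal H$ whose dual occurs in $A_n$. Its highest weight has height $O(n)$, so $b\in A_{O(n)}$ by Lemma~\ref{kostant}. On any $A_m$ the projection $\varepsilon$ is a linear combination of elements of the adjoint group of $\fs$. By Lemma~\ref{group} it agrees there with an element of $\Op_{O(m)}$. So the map $a'\mapsto\varepsilon(ba')$ on $E$ is given by the required $T$.
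\end{proof}

\section{The filter dimension of simple quotients of enveloping algebras}

Let $A$ be a simple quotient of $U(\g)$ and write $\mu=\mu(A)$. Let $\fl$ be the span of $1$ and the image of $\g$. Let $G\subseteq\mathrm{Aut}(\g)$ be the smallest algebraic subgroup whose Lie algebra contains $\ad\g$. It is connected, and $N=[G,G]$ has Lie algebra $\ad[\g,\g]$; see \cite[\S7]{Bo}. In a rational $G$-module the $\g$-stable and $G$-stable subspaces coincide. Hence $G$ acts on $A$ and $(A,\fl,G)$ is admissible.

We write $u\cdot a$ for the adjoint action of $u\in U(\g)$. An eigenvector $x$ of this action satisfies $Ax=xA=A$, so it is a unit. Therefore $\Gamma$ is a group. It embeds in the character group of $G$, so it is finitely generated.

\subsection{The upper bound}
Take $R$ as in Theorem~\ref{reduce}. Among its finitely generated $G$-stable subalgebras, choose $P$ so that the stabilizer $H$ of the point $y$ in Lemma~\ref{orbit} has the least dimension, and then the fewest components. Enlarging $P$ inside $R$ does not change the open orbit $X=G/H$. Hence $R\subseteq\C[X]$.

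\begin{lemma}\label{embed}
There is a $G$-equivariant linear embedding $\C[X]\to A$ sending $1$ to $1$.
\end{lemma}

\begin{proof}
For $a\in A$ and $r\in P$ we have $\Phi(ar)(g)=r(gy)\Phi(a)(g)$. As $G$ is irreducible, $P$ is a domain and $A$ embeds in $A\otimes_P\C(X)$. Let $E\subseteq\C[X]$ be a finite-dimensional $G$-submodule. The ideal $J=\{r\in P\mid rE\subseteq P\}$ is nonzero and $G$-stable, so $1\in AJ$. Hence $1\otimes E\subseteq A$.
\end{proof}

\begin{lemma}\label{zero}
Let $0\neq a\in R\cap A_m$. If $(u\cdot a)(y)=0$ for all $u\in U_k(\g)$, then $k=O(m^\mu)$.
\end{lemma}

\begin{proof}
(1) The group $K=G/HN$ is connected and commutative. Let $\pi\colon X\to K$ be the projection, whose fibers are the $N$-orbits, and let $\fv$ be the image of $\g$ in $\Lie K$. By the choice of $G$, no proper closed subgroup of $K$ has Lie algebra containing $\fv$.

Let $Y$ be the preimage, near $y$, of the analytic germ $\exp\fv$. Since $\Lie N\subseteq\ad\g$, the map $v\mapsto\exp(\ad v)y$ from $\g$ to $Y$ is a submersion at $0$. The hypothesis therefore says that $a|_Y$ vanishes at $y$ to order greater than $k$. By Lemma~\ref{group}, every $N$-translate of $a$ lies in $U_{O(m)}(\g)\cdot a$. Every such translate thus vanishes on $Y$ at $y$ to order greater than $k-O(m)$.

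(2) Choose a torus $T_1\subseteq G$ which maps isogenously onto the maximal torus of $K$. Choose a subspace $\mathfrak u$ of the Lie algebra of the unipotent radical of $G$ which maps isomorphically onto the Lie algebra of the unipotent part of $K$. Put $\widetilde K=T_1\times\mathfrak u$ and $\sigma(t,\xi)=t\exp(\xi)y$. Then $\pi\sigma\colon\widetilde K\to K$ is an isogeny, and $\sigma(\widetilde K)$ meets every $N$-orbit.

So some $N$-translate $a'$ of $a$ has $a'\circ\sigma\neq0$. This function is a matrix coefficient of $R\cap A_m$, hence a Laurent polynomial of degree $O(m)$. By (1) it vanishes along $\exp\fv$ to order greater than $k-O(m)$. If $K$ is trivial, or if $k=O(m)$, we are done. Otherwise multiply it by a monomial and apply Lemma~\ref{phil}. We obtain a connected closed subgroup $K'\neq K$ with
\begin{equation}\label{est}
k=O\big(m^{(\dim K/K')/\ell}\big),\qquad\ell=\dim\fv/(\fv\cap\Lie K')\geqslant1.
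\end{equation}
The implied constant does not depend on $K'$.

(3) Write $K/K'\cong\mathbb G_m^s\times\mathbb G_a^t$. Pull its coordinates back to $X$ and embed them in $A$ by Lemma~\ref{embed}. Their differentials give $\gamma_1,\dots,\gamma_s\in\Gamma$ and $\lambda_1,\dots,\lambda_t\in\Lambda$, which together span a subspace $V\subseteq\g^*$ of dimension $\ell$. By the density property of $\fv$ in (1), the $\gamma_i$ are independent over $\Z$ and the $\lambda_j$ are independent over $\C$. Hence $s+t\leqslant\mu\ell$, and \eqref{est} proves the lemma.
\end{proof}

\begin{prop}\label{upper}
We have $\nu_A(n)=O(n^\mu)$.
\end{prop}

\begin{proof}
By Theorem~\ref{reduce}, an operator in $\Op_{O(n)}$ sends a given nonzero element of $A_n$ to a nonzero element $a$ of $E=R\cap A_m$, where $m=O(n)$. By Lemma~\ref{zero} there is $k=O(m^\mu)$, with $k\geqslant m$, such that the functionals $a'\mapsto(u\cdot a')(y)$ with $u\in U_k(\g)$ exhaust $E^*$.

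Choose a basis $a_i$ of $E$, elements $u_i\in U_k(\g)$ giving the dual basis, and $\eta\in E^*$ with $\eta(a)=1$. For every $g\in G$,
\begin{equation}\label{one}
1=\eta(g\,g^{-1}a)=\sum_i\eta(ga_i)\,(u_i\cdot g^{-1}a)(y)=\sum_i\eta(ga_i)\,\big((gu_i)\cdot a\big)(gy).
\end{equation}
Write $\sum_i\eta(ga_i)\,gu_i=\sum_j\varphi_j(g)w_j$ with $w_j\in U_k(\g)$ and $\varphi_j\in\C[G]_{O(k)}$. By \eqref{one} and Lemma~\ref{average}(1),
$$\sum_j\tau(\varphi_j)\,(w_j\cdot a)=f^q$$
as functions on $X$, and hence in $R$. Here $q=O(k)$ depends only on $m$. Thus $f^q\in\Op_{O(k)}(a)$. Applying this to the $G$-translates of $a$, we get $(gf)^q\in\Op_{O(k)}(a)$ for every $g\in G$.

Let $F$ be the span of $Gf$, with a basis $f_1,\dots,f_r$ consisting of translates of $f$. The $G$-stable left ideal $AF$ equals $A$, so $1\in A_cF$ for some fixed $c$. Since $[\g,F]\subseteq F$, we have $FA_c=A_cF$. As the $f_i$ commute,
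$$1\in(A_cF)^{rq}=A_{crq}F^{rq}\subseteq\sum_iA_{O(k)}f_i^q\subseteq\Op_{O(k)}(a).\qedhere$$
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
If $A$ is infinite-dimensional, there is $c>0$ with $\nu_A(n)\geqslant cn^\mu$ for all large $n$.
\end{prop}

\begin{proof}
(1) \emph{Suppose $\mu=1$.} There is $z\in\fl$ which is transcendental over $\C$ and has $\ad z$ nilpotent on $\fl$. To see this, use the three cases in the proof of Theorem~\ref{reduce}. In the first take $z\in\fa\setminus\C$, noting that $\fa$ generates a domain. In the second take $z\in\fn\setminus\C$. In the third some root vector will do. Indeed an algebraic root vector is nilpotent, and if all root vectors are nilpotent then $A$ is finite-dimensional.

Since $A$ has countable dimension, some $z-\zeta$ with $\zeta\in\C$ is not invertible. As $A$ is noetherian, we may therefore assume $Az\neq A$. If $(\ad z)^{b+1}\fl=0$, then $(\ad z)^{bk+1}A_k=0$. Hence $A_kz^nA_k\subseteq Az$ whenever $n>bk$, which gives the bound.

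(2) \emph{Suppose $\mu>1$.} Let $V$ attain the maximum in \eqref{mu}. Replacing $V$ by the span of $\Gamma\cap V$ lowers the numerator by no more than it lowers the denominator. So we may assume that $\Gamma\cap V$ spans $V$. Choose a $\Z$-basis $\gamma_1,\dots,\gamma_s$ of $\Gamma\cap V$ and a basis $\lambda_1,\dots,\lambda_t$ of $\Lambda\cap V$. Let $x_i$ and $z_j$ be corresponding elements of $A$.

We claim that these elements commute. Eigenvectors of equal weight are proportional, since the center of $A$ is $\C$. The automorphism $a\mapsto x_i^{-1}ax_i$ sends $v\in\g$ to $v+\gamma_i(v)$, so it is unipotent on each $A_n$. It preserves the line $\C x_j$, and therefore fixes $x_j$. Similarly the derivation $[\,\cdot\,,z_j]$ is locally nilpotent and preserves $\C x_i$, so it kills $x_i$. The logarithm $\delta_i$ of conjugation by $x_i$ is thus a derivation which sends $v$ to $\gamma_i(v)$ and kills every $z_l$. Write $\lambda_j=\sum c_i\gamma_i$. Comparing values on $\g$ gives $[\,\cdot\,,z_j]=\sum c_i\delta_i$, so $[z_l,z_j]=0$. The claim follows.

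Apply Lemma~\ref{orbit} to the $G$-stable subalgebra generated by the $x_i$ and $z_j$, obtaining a maximal ideal $J$ with $AJ\neq A$. After rescaling the $x_i$ and adding constants to the $z_j$, we have $x_i\equiv1$ and $z_j\equiv0$ modulo $J$. For a polynomial $F$ in $s+t$ variables and $a=F(x,z)$,
$$\exp(\ad v)a\equiv F\big(e^{\gamma_1(v)},\dots,e^{\gamma_s(v)},\lambda_1(v),\dots,\lambda_t(v)\big)\pmod J.$$
The right side is an entire function of $\ell=\dim V$ linear forms in $v$, and it is nonzero when $F\neq0$. If
$$\binom{k+\ell}{\ell}<\binom{n+s+t}{s+t},$$
we can choose $F\neq0$ of degree at most $n$ so that this function vanishes at $0$ to order greater than $k$. Then $0\neq a\in A_{O(n)}$ and $U_k(\g)\cdot a\subseteq J$. Consequently
$$A_kaA_k\subseteq A\,(U_k(\g)\cdot a)\subseteq AJ\neq A.$$
We may take $k$ to be a fixed positive multiple of $n^{(s+t)/\ell}=n^\mu$, rounded down. This gives the bound.
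\end{proof}

Propositions~\ref{upper} and~\ref{lower} prove Theorem~\ref{A}.

\subsection{The possible values}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) If the map is injective, every ratio in \eqref{mu} is at most $1$. If it is not, its image gives a ratio greater than $1$. When $\ad\g=\Lie G$, the elements of $\Gamma$ and $\Lambda$ are differentials of homomorphisms from $G$ to $\mathbb G_m$ and to $\mathbb G_a$ respectively. The map is then injective.

(2) Only the realization of the values remains. We use algebras of the kind studied by McConnell \cite{Mc}. Let $s\geqslant r\geqslant1$, and choose $\gamma_1,\dots,\gamma_s\in(\C^r)^*$ whose $rs$ coordinates are algebraically independent over $\mathbb Q$. Put
$$A=\C[x_1^{\pm1},\dots,x_s^{\pm1}]\,\#\,U(\C^r),\qquad[v,x_i]=\gamma_i(v)x_i.$$
This is a quotient of $U(\g)$, where $\g$ is spanned by $\C^r$ and the $x_i^{\pm1}$. Taking commutators with the $x_i$, and then with $\C^r$, shows that every nonzero ideal contains a Laurent monomial. So $A$ is simple.

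The centralizer of $[\g,\g]$ is the Laurent polynomial ring. Hence $\Gamma=\bigoplus\Z\gamma_i$ and $\Lambda=0$. Any $r$ elements of $\Gamma$ that are independent over $\Z$ are independent over $\C$. Therefore $\mu(A)=s/r$.
\end{proof}

\section{Linear simplicity of holonomic modules}

\subsection{Modules over Weyl algebras}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $D$ be the Weyl algebra on $2d$ generators with its Bernstein filtration, and let $M$ be simple and holonomic.

(1) The characteristic variety of $M$ is a cone of dimension $d$ in $\C^{2d}$. The Lagrangian subspaces containing a given line have codimension $d$ in the Lagrangian Grassmannian. So a general Lagrangian subspace meets this cone only in $0$. Choose symplectic generators $x_i,\partial_i$ for which such a subspace is $\{x=0\}$. Then $\gr M$, and hence $M$, is finitely generated over $\C[x]$. Thus $M$ is a vector bundle with connection on affine space. It is free by the Quillen--Suslin theorem, with a basis $e_1,\dots,e_r$, say. Write $\partial_je_i=\sum_la_{jil}e_l$ with $a_{jil}\in\C[x]$.

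(2) Let $0\neq w\in M_n$. Its coordinates have degree $O(n)$. The $\C(x)$-span of $\{\partial^\alpha w\mid|\alpha|\leqslant j\}$ grows strictly with $j$ until it is stable under all $\partial_i$. By simplicity it is then all of $\C(x)\otimes_{\C[x]}M$. So $D_{r-1}w$ contains $r$ vectors whose determinant $p\in\C[x]$ is nonzero, and $\deg p=O(n)$. Cramer's rule gives $pe_i\in D_{O(n)}w$ for all $i$.

(3) The identity
$$\frac{\partial p}{\partial x_j}\,e_i=\partial_j(pe_i)-\sum_la_{jil}\,pe_l$$
allows us to replace $p$ by a partial derivative at a bounded cost in degree. After $\deg p$ such steps we reach a nonzero constant. Hence all $e_i$ lie in $D_{O(n)}w$.
\end{proof}

\subsection{Modules over reductive Lie algebras}
Let $\fr$ be a reductive Lie algebra with flag variety $\cB$, and let $U$ be the quotient of $U(\fr)$ by a central character. Choose a dominant weight giving this character, and let $\cD$ be the corresponding sheaf of twisted differential operators. Fix a very ample homogeneous line bundle $\cL$ and put $V_k=H^0(\cB,\cL^k)$.

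We use the following results of Beilinson and Bernstein \cite{BB}, which do not require regularity. First, $H^0(\cD)=U$, and $H^0$ is exact on quasi-coherent $\cD$-modules. It follows that $H^0(\cD\otimes_UM)=M$, and that $H^0$ sends simple modules to simple modules or to zero. Second, for every such module $\cM$ the canonical map
$$\iota\colon\cM\to V_k^*\otimes\cL^k\otimes\cM$$
has an $\fr$-linear left inverse $\rho_\cM$ which is natural in $\cM$. It is given by projection to a generalized central character.

If $s\in V_1$ is a highest weight vector for some Borel subalgebra, then $Y_s=\{s\neq0\}$ is an affine space. The ring $\cD(Y_s)$ is a Weyl algebra generated by $s^{-1}V_1+\fr$. For this generating space the Leibniz rule gives
\begin{equation}\label{cell}
\cD(Y_s)_j\subseteq s^{-j}V_j\,U_j.
\end{equation}

\begin{prop}\label{local}
Let $M$ be a finitely generated $U$-module such that $\cD\otimes_UM$ is holonomic. Then $M$ has finite length, and its composition factors are linearly simple.
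\end{prop}

\begin{proof}
The module $\cD\otimes_UM$ has finite length. Hence so does $M$, and we may assume that $M=H^0(\cM)\neq0$ with $\cM$ simple and holonomic. Fix $0\neq w_0\in M$ and let $0\neq w\in U_nw_0$.

(1) Cover $\cB$ by cells $Y_{s_1},\dots,Y_{s_t}$. Suppose that $\cM(Y_{s_i})\neq0$. Then it is a simple holonomic module, and $\cM$ has no nonzero section supported outside $Y_{s_i}$. Theorem~\ref{B} and \eqref{cell} give
$$s_i^jw_0\in V_j\,U_jw\quad\text{in }H^0(\cL^j\otimes\cM)$$
for some $j=O(n)$. If $\cM(Y_{s_i})=0$, the same holds because a fixed power of $s_i$ kills $w_0$. We may use one $j$ for all $i$.

The ring $\bigoplus V_k$ is finite over $\C[s_1,\dots,s_t]$, so $V_k=\sum_is_i^jV_{k-j}$ for some $k=O(n)$. Thus $V_kw_0\subseteq V_kU_jw$. It follows that $\iota(w_0)$ is a sum of elements $\varphi\otimes vw'$ with $\varphi\in V_k^*$, $v\in V_k$ and $w'\in U_jw$.

(2) Naturality for the map $\cD\to\cM$ with $1\mapsto w'$ gives
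$$\rho_\cM(\varphi\otimes vw')=\rho_\cD(\varphi\otimes v)\,w'.$$
The map $\rho_\cD$ is linear for the left action of $\fr$ and the right action of $U$. Its restriction $V_k^*\otimes V_k\to U$ is therefore equivariant for the adjoint action. The highest weights of $V_k^*\otimes V_k$ have height $O(k)$, so the image lies in $U_{O(k)}$ by Lemma~\ref{kostant}. Hence $w_0=\rho_\cM\iota(w_0)\in U_{O(n)}w$.
\end{proof}

\section{Simple quotients of finite $W$-superalgebras}

\subsection{Modules over finite $W$-algebras}
Keep the notation of Section 5.2. Include a nilpotent element $e\in\fr$ in an $\mathfrak{sl}_2$-triple with semisimple element $h$. Let $\chi\in\fr^*$, the subalgebra $\fm$ and the Slodowy slice $S\subseteq\fr^*$ be as in \cite{P1,GG}, with a Lagrangian subspace chosen in degree $-1$. Put
$$Q=U(\fr)\otimes_{U(\fm)}\C_\chi,\qquad W=U(\fr,e)=(\End_\fr Q)^{\mathrm{op}}.$$
In the Kazhdan filtration an element of $\fr$ of $h$-weight $j$ has degree $j+2$. We need three known facts.

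(W1) The action map $\exp(\fm)\times S\to\chi+\fm^\perp$ is an isomorphism. We have $\gr Q=\C[\chi+\fm^\perp]$ and $\gr W=\C[S]$, both positively graded \cite{GG}. Consequently $Q$ is a filtered free right $W$-module with a basis containing $1$.

(W2) The functor $Q\otimes_W-$ is an equivalence from $W$-modules to the $\fr$-modules on which all $v-\chi(v)$, $v\in\fm$, act locally nilpotently (Skryabin's appendix to \cite{P1}).

(W3) The center of $W$ is $Z(\fr)$; see \cite{P2}. The algebra $W$ has a filtered anti-automorphism. It is obtained from the antipode, the conjugacy of $e$ and $-e$, and the isomorphism between the left- and right-handed versions of $W$ in \cite[\S2]{BGK}.

Let $\pi\colon T^*\cB\to\fr^*$ be the Springer map. For a finitely generated $W$-module $L$, let $\mathrm V(L)\subseteq S$ be the support of $\gr L$ for a good filtration.

\begin{prop}\label{Wmod}
Let $L$ be a finitely generated $W$-module with a central character, and suppose that
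$$\dim\pi^{-1}(\mathrm V(L))\leqslant\dim\cB-\dim\fm.$$
Then $L$ has finite length, and its composition factors are linearly simple.
\end{prop}

\begin{proof}
Put $M=Q\otimes_WL$, $\cM=\cD\otimes_UM$ and $b=\dim\cB$. By (W1), the Kazhdan graded module $\gr M$ has support $\Sigma=\exp(\fm)\mathrm V(L)$, and $\dim\pi^{-1}(\Sigma)\leqslant b$.

(1) We show that $\cM$ is holonomic. Let $\mathbf V=\bigoplus V_k$, and let $\mathbf M$ be the image of $\mathbf V\otimes M$ in $\bigoplus H^0(\cL^k\otimes\cM)$. Give a vector of $h$-weight $i$ in $V_k$ the degree $i+ck$, where $c$ is so large that $\mathbf V$ is positively graded. With the quotient filtration, $\gr\mathbf M$ is a quotient of the $\mathbf V\otimes\C[\chi+\fm^\perp]$-module $\mathbf V\otimes\gr M$.

Fix $j$ so large that the kernel of $\cL^j\otimes\fr\to\cL^j\otimes T_\cB$ is globally generated. Let $\sum v_i\otimes x_i$ be an $h$-homogeneous section of this kernel. The operator $\sum v_ix_i$ has order zero, so it acts on $M$ as multiplication by an element of $V_j$ of the same $h$-weight. That element has Kazhdan degree smaller by $2$. Hence the symbol $\sum v_i\otimes x_i$ kills $\gr\mathbf M$.

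Away from the vertex of $\Spec\mathbf V$ these symbols cut out a $\C^\times$-bundle over $T^*\cB$. Over the vertex the support lies in $\Sigma$. So the support of $\gr\mathbf M$ has dimension at most $b+1$. If $M_0$ is a finite-dimensional generating subspace of $M$, it follows that
$$\sum_{k=n}^{2n}\dim V_kU_nM_0=O(n^{b+1}).$$
Each summand is at least the dimension of $s^{-n}V_nU_nM_0\subseteq\cM(Y_s)$, which is therefore $O(n^b)$. By \eqref{cell}, each $\cM(Y_s)$ is holonomic.

(2) By Proposition~\ref{local} and (W2), $L$ has finite length, and $Q\otimes_WL'$ is linearly simple for every composition factor $L'$. Fix $0\neq w_0\in L'$ and let $0\neq w\in W_nw_0$. Then $1\otimes w\in U_{O(n)}(1\otimes w_0)$. Hence $1\otimes w_0=u(1\otimes w)$ for some $u\in U_{O(n)}(\fr)$.

Expand the image of $u$ in $Q$ in the basis of (W1). The coefficient $u_0$ of $1$ has Kazhdan degree $O(n)$, so $u_0\in W_{O(n)}$. Comparing the coefficients of $1$ gives $w_0=u_0w$.
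\end{proof}

\subsection{The passage to superalgebras}
Let $\g$ and $e$ be as in Theorem~\ref{C}. Let $\fm=\fm_{\bar0}\oplus\fm_{\bar1}$ be the nilpotent subalgebra of \cite[\S3.1]{ZS}, so that
$$Q_\chi=U(\g)\otimes_{U(\fm)}\C_\chi,\qquad U(\g,e)=(\End_{U(\g)}Q_\chi)^{\mathrm{op}}.$$
Its even part $\fm_{\bar0}$ is the subalgebra of Section 6.1 for $\g_{\bar0}$. Put
$$W=U(\g_{\bar0},e),\qquad\widetilde Q=U(\g)\otimes_{U(\fm_{\bar0})}\C_\chi,\qquad\widetilde W=(\End_{U(\g)}\widetilde Q)^{\mathrm{op}}\supseteq W.$$
When $\g$ is a Lie algebra, $\widetilde W=W=U(\g,e)$.

\begin{lemma}\label{super}
{\rm(1)} The algebra $\gr\widetilde W$ is a finite module over its central subalgebra $\gr W$.

{\rm(2)} The image of $Z(\g_{\bar0})$ in any simple quotient of $\widetilde W$ is finite-dimensional.

{\rm(3)} There is an idempotent $\epsilon\in\widetilde W$ with $\widetilde W\epsilon\widetilde W=\widetilde W$ and $\epsilon\widetilde W\epsilon\cong U(\g,e)$.
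\end{lemma}

\begin{proof}
(1) The Kazhdan filtration of $\widetilde Q$ is bounded below, and
$$\gr\widetilde Q=\textstyle\bigwedge(\g_{\bar1})\otimes\C[\exp(\fm_{\bar0})\times S].$$
This $\fm_{\bar0}$-module has no higher cohomology, and its invariants form a free $\C[S]$-module of rank $2^{\dim\g_{\bar1}}$. As in \cite{GG}, the spectral sequence of the filtered Chevalley--Eilenberg complex identifies these invariants with $\gr\widetilde W$. This algebra is supercommutative, and $\gr W$ is even.

(2) Let $\mathcal C$ be the category of $U(\g)$-modules on which all $v-\chi(v)$, $v\in\fm_{\bar0}$, act locally nilpotently. By (W2) for $\g_{\bar0}$, the functor $\Hom_{U(\g)}(\widetilde Q,-)$ is exact and faithful on $\mathcal C$. So $\widetilde Q$ is a finitely generated projective generator, and $\mathcal C$ is equivalent to the category of $\widetilde W$-modules.

A simple quotient of $\widetilde W$ therefore acts faithfully on a subspace of a simple $U(\g)$-module $M$, compatibly with $Z(\g_{\bar0})$. Being finitely generated over $U(\g_{\bar0})$, the module $M$ has a simple $\g_{\bar0}$-quotient $L$. Hence it embeds in $\Hom_{U(\g_{\bar0})}(U(\g),L)$. The latter has a finite filtration with factors $\bigwedge^j(\g_{\bar1}^*)\otimes L$. By Kostant's theorem \cite{K2}, each factor is killed by an ideal of finite codimension in $Z(\g_{\bar0})$.

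(3) The Skryabin equivalence of \cite[\S3.3]{ZS} says that $Q_\chi\otimes_{U(\g,e)}-$ is an equivalence onto the category of finitely generated supermodules on which all $v-\chi(v)$, $v\in\fm$, act locally nilpotently. The module $\widetilde Q$ belongs to this category. So the surjection $\widetilde Q\to Q_\chi$ splits, which gives $\epsilon$. Also $\widetilde Q$ is a quotient of a finite sum of copies of $Q_\chi$, up to parity. It is a direct summand of that sum because it is projective in $\mathcal C$. Hence $\widetilde W\epsilon\widetilde W=\widetilde W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(1) Let $\widetilde A$ be a simple quotient of $\widetilde W$. Using (W3), regard the $W$-bimodule $\widetilde A$ as a left module over
$$W\otimes W=U\big(\g_{\bar0}\oplus\g_{\bar0},(e,e)\big).$$
By Lemma~\ref{super}(1) it is finitely generated, and its support in $S\times S$ lies in the graph $\Delta$ of an automorphism of $S$. By Lemma~\ref{super}(2) it has a finite filtration whose factors have central characters.

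Let $b$ be the dimension of the flag variety of $\g_{\bar0}$, and let $\mathbb O_1,\mathbb O_2$ be nilpotent orbits. By transversality of $S$,
$$\dim\big(\Delta\cap(\mathbb O_1\times\mathbb O_2)\big)\leqslant\min_i\dim\mathbb O_i-2\dim\fm_{\bar0}.$$
The Springer fibers over this set have dimension $2b-\frac12(\dim\mathbb O_1+\dim\mathbb O_2)$. Hence
$$\dim\pi^{-1}(\Delta)\leqslant2b-2\dim\fm_{\bar0}.$$
Proposition~\ref{Wmod} now shows that $\widetilde A$ has finite length over $W\otimes W$, with linearly simple composition factors.

(2) By Lemma~\ref{super}(1), an element $0\neq a\in\widetilde A_n$ has degree $O(n)$ in a standard filtration of this $W\otimes W$-module. Lemma~\ref{length} shows that $W_{O(n)}aW_{O(n)}$ contains a nonzero element of a fixed finite-dimensional subspace of $\widetilde A$. Since the return function of $\widetilde A$ is finite, $1\in\widetilde A_{O(n)}a\widetilde A_{O(n)}$. So $\widetilde A$ is linearly simple.

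(3) By Lemma~\ref{super}(3), every simple quotient of $U(\g,e)$ has the form $A=\epsilon\widetilde A\epsilon$. We finish as in \cite{BH}. Write $1=\sum p_i\epsilon q_i$ in $\widetilde A$. Inserting this identity between the letters of a word shows that $\epsilon\widetilde A_k\epsilon\subseteq A_{O(k)}$. For $0\neq a\in A_n$ we then obtain
$$\epsilon\in\epsilon\widetilde A_{O(n)}\,a\,\widetilde A_{O(n)}\epsilon\subseteq A_{O(n)}\,a\,A_{O(n)}.$$
Since $\epsilon$ is the identity of $A$, the theorem follows.
\end{proof}

\end{document}
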